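\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notrems}[theorem]{Notation and Remarks}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fv}{{\mathfrak v}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\fx}{{\mathfrak x}}
\newcommand{\fy}{{\mathfrak y}}
\newcommand{\fw}{{\mathfrak w}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\spann}{\operatorname{span}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}
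\renewcommand{\phi}{\varphi}

\begin{document}

\title[Nondegenerate integrability and isospectral metrics]
{Nondegenerate integrability of geodesic flows and isospectral metrics
on a fixed manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\ge15$ we construct two isospectral Riemannian
metrics $g,g'$ on one closed manifold such that the geodesic flow
of~$g$ is completely integrable and nondegenerate in the sense of
Kolmogorov, whereas almost no orbit of the geodesic flow of~$g'$ is
quasiperiodic. The bi-Lipschitz distance between the two metrics can be
made arbitrarily small, and for $n\ge20$ the fundamental group can be
chosen abelian. In Schueth's earlier example of an isospectral pair
with different integrability properties, the fundamental groups
differ and the integrable flow is degenerate. We also describe the
families of generic closed geodesics in a related pair of
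fourteen-dimensional nilmanifolds. They are Lagrangian tori in the
first manifold; in the second they have the same dimension but are
neither tori nor Lagrangian.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Two closed Riemannian manifolds are \emph{isospectral} if their Laplace
operators on functions have the same eigenvalues with the same
multiplicities. The wave trace formula~\cite{DG} ties the spectrum to
the periodic orbits of the geodesic flow. This raises the question of
whether integrability of that flow can be heard.

Let $M$ be closed and of dimension~$n$, and let
$H=\frac12|\,.\,|^2$ be the Hamiltonian of the geodesic flow on~$T^*M$.
The flow is \emph{completely integrable} if it has $n$ Poisson
commuting first integrals in $C^\infty(T^*M)$ whose differentials are
independent on an open dense set. We call such a flow
\emph{nondegenerate} if an open subset of full measure in~$T^*M$ is
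covered by action-angle charts in which $H$ is a function $h$ of the
actions with $\det h''\ne0$. This is Kolmogorov's condition: the
frequencies are local coordinates on the space of invariant tori.

D.~Schueth~\cite[Theorem~3.10]{Sch} proved that complete integrability
is not spectrally determined. Her example is a pair of
eight-dimensional two-step nilmanifolds, and it has two features
either of which might be held responsible for the phenomenon.

The first is topological. The two fundamental groups are not
isomorphic, and the criteria of L.~Butler~\cite{Ba,Bb} used
in~\cite{Sch} decide integrability from the Lie algebra alone, for all
left invariant metrics at once. Thus the example leaves open whether
the spectrum determines integrability when the manifold is known.

The second is that the integrable flow is degenerate: its generic
closed orbits come in families of dimension nine, one more than that of
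a Lagrangian torus. Schueth proposes this as the main reason why the
wave invariants fail to separate the two flows. Following
S.~Zelditch~\cite[Section~8]{Z}, she describes the hope that if the
closed orbits of one manifold fill Lagrangian tori, then those of an
isospectral manifold will be forced to fill tori too.

We remove both features simultaneously.

\begin{theorem}\label{main}
For each $n\ge15$ there is a closed connected $n$-manifold which, for
every $\epsilon>0$, carries isospectral Riemannian metrics $g,g'$ with
the following properties:
\begin{itemize}
\item[(i)] $g$ and $g'$ have the same volume element, and
$(1+\epsilon)^{-1}g\le g'\le(1+\epsilon)g$.
\item[(ii)] The geodesic flow of $g$ is completely integrable and
nondegenerate.
\item[(iii)] The geodesic flow of $g'$ is not completely integrable.
The closure of almost every orbit is not even homeomorphic to a torus.
\end{itemize}
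For $n\ge20$ the manifold can be chosen with free abelian fundamental
group. If nondegeneracy is not required, the bounds $15$ and $20$ can
be replaced by $9$ and~$11$.
\end{theorem}

The construction begins with two isospectral nilmanifolds of dimension
fourteen. They arise from Schueth's pair by coupling a further harmonic
oscillator to the geodesic equations; this destroys the relation
between the frequencies which causes the degeneracy. Both nilmanifolds
are fiber products of six circle bundles over a flat torus, and they
differ in only one of the six. We replace that circle by a two-sphere
on which it acts through $\mathrm{SU}(2)$. The resulting sphere bundles
are trivial, so the difference survives only in the metric.

The families of generic closed orbits of $g$ are clean Lagrangian tori
(Corollary~\ref{tori}). For the two nilmanifolds we also determine the
corresponding families on the nonintegrable side. They have the
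dimension of a Lagrangian torus, but nonabelian fundamental group
(Proposition~\ref{families}).

Several tools come from earlier work. The isospectrality argument
adapts the criterion of Gordon and Wilson~\cite{GW}, which rests on
Pesce's computation of spectra~\cite{P}, to associated bundles; for the
use of such bundles in isospectral constructions compare~\cite{Bal},
and for constant magnetic fields on tori compare~\cite{GKSW}. Our first
integrals are modelled on those of \cite{Ba} and~\cite[Section~4]{Sch}.
The idea of excluding invariant tori by means of noncommuting rotation
vectors is Butler's~\cite{Bb}. His theorem concerns nilmanifolds, so we
give a cohomological version which applies to our bundles.

Some questions remain. Schueth asks whether a \emph{continuous}
isospectral deformation can lead from an integrable to a nonintegrable
geodesic flow. Theorem~\ref{main} shows that an isospectral set of
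metrics on one manifold can contain both kinds, but we do not join them
by an isospectral path. Moreover, both metrics depend on~$\epsilon$, so
(i) is not a statement about neighbourhoods of a fixed metric. For
rigidity results concerning deformations of integrable or nearly
integrable systems, see Popov and Topalov~\cite{PT} and Henheik,
Kaloshin, Li and Vig~\cite{HKLV}. Finally, we obtain the Lagrangian
property for generic closed orbits only, and we do not control how many
families share a length. Hence we do not settle the problem under the
full hypothesis of simple clean length spectrum discussed
in~\cite{Z,Sch}.

Section~\ref{sec:iso} contains the construction, the proof of
isospectrality and the identification of the underlying manifolds.
Section~\ref{sec:non} treats the nonintegrable flow, and
Section~\ref{sec:int} gives action variables and first integrals for
the other one. In Section~\ref{sec:str} we prove nondegeneracy, deduce
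Theorem~\ref{main}, and study the closed orbits.

\section{Isospectral bundles over flat tori}\label{sec:iso}

\noindent
Let $\fv$ and $\fz$ be euclidean vector spaces with fixed orthonormal
bases, that of $\fz$ being $Z_0,\dots,Z_{k-1}$. Let $\cM\subset\fv$ be
the lattice generated by the basis of~$\fv$, and let $\cL\subset\fz$ be
generated by the vectors $\frac12Z_i$. By a \emph{bracket} we mean a
skew-symmetric bilinear map $[\,\,,\,]:\fv\times\fv\to\fz$ with integer
coefficients in these bases. For $c=\sum c_iZ_i$ define
$j(c)\in\mathfrak{so}(\fv)$ by $\la j(c)v,w\ra=\la c,[v,w]\ra$.

\begin{definition}\label{def}
Fix a bracket and a subset $S\subseteq\{0,\dots,k-1\}$.
\begin{itemize}
\item[(i)]
Let $F=F_0\times\dots\times F_{k-1}$ be the Riemannian product in which
$F_i$ is the circle $\R/\frac12\Z$ for $i\notin S$ and a round
two-sphere of radius $r_i$ for $i\in S$. We let $z\in\fz/\cL$ act on
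$F_i$ by translation by~$z_i$ in the first case, and by rotation
through the angle $8\pi z_i$ about a fixed axis in the second. For
$Z\in\fz$, the induced Killing field on $F$ is denoted by~$Z^\#$.
\item[(ii)]
Since $\frac12[\cM,\cM]\subseteq\cL$, the formula
$$m\cdot(v,q):=(v+m,\tfrac12[m,v]\cdot q)$$
defines an action of $\cM$ on $\fv\times F$. Let $M$ be the quotient.
\item[(iii)]
The vector fields $E_w:=\partial_w+\frac12[v,w]^\#$, $w\in\fv$, are
$\cM$-invariant. Let $g$ be the metric on $M$ which restricts to the
given one on~$F$, makes the $E_w$ orthogonal to~$F$, and satisfies
$|E_w|=|w|$.
\end{itemize}
Objects belonging to a second bracket $[\,\,,\,]'$, with the same~$F$,
are marked by a prime.
\end{definition}

\begin{remark}\label{rem:nil}
$M$ is a bundle with fiber $F$ over the torus $\fv/\cM$. If all $F_i$
are spheres, then $\pi_1(M)=\cM$ is free abelian. If $S=\emptyset$,
then $M$ is the nilmanifold $\Gamma\backslash N$, where
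$N=\fv\times\fz$ has the multiplication
$$(v,z)(\bar v,\bar z)=(v+\bar v,z+\bar z+\tfrac12[v,\bar v])$$
and $\Gamma=\cM\times\cL$; the metric $g$ is then induced by a left
invariant one.
\end{remark}

For $S=\emptyset$ the next statement is contained in~\cite{GW}; see
also \cite[Proposition~2.4]{Sch}.

\begin{proposition}\label{iso}
Suppose that for each $c\in\fz$ the maps $j(c)$ and $j'(c)$ are
similar, and the lattices $\cM\cap\ker j(c)$ and $\cM\cap\ker j'(c)$
are isometric. Then $(M,g)$ and $(M',g')$ are isospectral.
\end{proposition}

\begin{proof}
The volume element of $g$ is the product one, and the $E_w$ are
divergence free. Hence $\Delta=-\sum_wE_w^2+\Delta_F$, where $w$ runs
through the basis of~$\fv$. Choose an orthonormal basis of $L^2(F)$
consisting of functions $\psi$ with $\Delta_F\psi=\mu\psi$ and
$\psi(z\cdot q)=e^{2\pi i\la c,z\ra}\psi(q)$, where $c\in(2\Z)^k$. Fix
one of them and write $j=j(c)$. The function $\phi(v)\psi(q)$ descends
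to $M$ if and only if
\begin{equation}\label{per}
e^{\pi i\la jm,v\ra}\phi(v+m)=\phi(v)\quad\text{for all }m\in\cM.
\end{equation}
These subspaces decompose $L^2(M)$, and $\Delta$ acts on $\phi$ as
$D+\mu$ with $D=-\sum_w(\partial_w+\pi i\la jv,w\ra)^2$.

The operator $D$ is the Laplacian of a constant magnetic field. By
Mehler's formula (see \cite[\S15]{Si}), its heat kernel on $\fv$ is
$k_t(v-\bar v)e^{\pi i\la jv,\bar v\ra}$, where $k_t$ is a Gaussian
whose restriction to $\ker j$ is
$$k_t(v)=(4\pi t)^{-\dim\fv/2}\,e^{-|v|^2/4t}
\prod_\nu\frac{2\pi\theta_\nu t}{\sinh(2\pi\theta_\nu t)}.$$
Here $\pm i\theta_\nu$ are the nonzero eigenvalues of~$j$. Summing over
$\cM$, we find that the heat kernel for condition~\eqref{per} has
diagonal $\sum_{m}k_t(m)e^{2\pi i\la jm,v\ra}$. The exponential is a
character of $\fv/\cM$, trivial exactly if $jm=0$. The heat trace
therefore equals $\sum_{m\in\cM\cap\ker j}k_t(m)$. By hypothesis this
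is the same for both brackets.
\end{proof}

\begin{example}\label{ex}
Let $\fv=\fx\oplus\fy$, where $\fx$ has the basis $X_1,X_2,X_3$ and
$\fy$ the basis $Y_0,\dots,Y_4$, and let $k=6$. Both brackets satisfy
\begin{gather*}
[X_1,Y_1]=[X_2,Y_2]=Z_0,\qquad [X_1,Y_0]=Z_1,\\
[X_3,Y_3]=Z_3,\qquad [X_3,Y_4]=Z_4,\qquad [X_3,Y_0]=Z_5.
\end{gather*}
Up to skew-symmetry, each has just one more nonzero value on the basis:
$$[X_2,Y_0]=Z_2,\qquad\text{respectively}\qquad [Y_1,Y_0]'=Z_2.$$
We call this the \emph{large pair}. Deleting $X_3,Y_3,Y_4$ and
$Z_3,Z_4,Z_5$ gives the \emph{small pair}. For $S=\emptyset$ the latter
is Schueth's \cite[Example~2.6]{Sch}, up to names and signs of the
basis vectors.

In either pair we allow $e\ge0$ further basis vectors, all of whose
brackets vanish, to be appended to~$\fy$. This multiplies $M$ and $M'$
by a flat torus. The dimension of the manifolds is then $14+|S|+e$ for
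the large pair and $8+|S|+e$ for the small one.
\end{example}

From now on $M$ and $M'$ come from one of these pairs.

\begin{corollary}\label{cor:iso}
$(M,g)$ and $(M',g')$ are isospectral.
\end{corollary}

\begin{proof}
Let $\fw:=\spann\{X_1,Y_1,X_2,Y_2\}$, with the complex structure
$JX_i=Y_i$, and let $\fu:=\fw^\perp\subset\fv$. Put
$$\ell:=c_1X_1+c_2X_2,\qquad \ell':=c_1X_1+c_2Y_1.$$
For $w\in\fw$, $u\in\fu$ and $u_0:=\la u,Y_0\ra$ we have
$$j(c)(w+u)=(c_0Jw-u_0\ell)+(\la\ell,w\ra Y_0+j_\fu(c)u),$$
where $j_\fu(c)\in\mathfrak{so}(\fu)$ comes from the brackets
involving~$X_3$. The same formula with $\ell'$ in place of $\ell$
gives~$j'(c)$. As $|\ell|=|\ell'|$, some unitary map of $(\fw,J)$ sends
$\ell$ to~$\ell'$. Extended by the identity of~$\fu$, it conjugates
$j(c)$ to~$j'(c)$.

If $c_0=0$, then exchanging $X_2$ and $Y_1$ preserves $\cM$ and
conjugates $j(c)$ to~$j'(c)$, so the kernel lattices are isometric. If
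$c_0\ne0$, then $\la\ell,J\ell\ra=0$ gives
\begin{equation}\label{ker}
\begin{split}
\ker j(c)&=\{u-\tfrac{u_0}{c_0}(c_1Y_1+c_2Y_2)\mid u\in\ker j_\fu(c)\},\\
\ker j'(c)&=\{u-\tfrac{u_0}{c_0}(c_1Y_1-c_2X_1)\mid u\in\ker j_\fu(c)\}.
\end{split}
\end{equation}
The isometry of $\cM$ with $Y_2\mapsto-X_1$, $X_1\mapsto Y_2$ which
fixes the other basis vectors maps the first kernel onto the second.
Now apply Proposition~\ref{iso}.
\end{proof}

\begin{proposition}\label{same}
If $2\in S$, then $M$ and $M'$ are diffeomorphic to the same product
$M_0\times S^2$. The diffeomorphisms can be chosen such that $g$ and
$g'$ have the same volume element and such that, given $\epsilon>0$,
we have $(1+\epsilon)^{-1}g\le g'\le(1+\epsilon)g$ for all sufficiently
small~$r_2$.
\end{proposition}

\begin{proof}
Define $M_0$ as in~\ref{def}, omitting the factor $F_2$ and the
$Z_2$-component of the bracket. Both brackets give the same Riemannian
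manifold~$M_0$, and $M$, $M'$ are $S^2$-bundles over it.

The $Z_2$-component of each bracket involves only two coordinates
of~$\fv$. Hence each of the two bundles is pulled back, by the
corresponding map $M_0\to\R^2/\Z^2$, from the bundle
$\Z^2\backslash(\R^2\times S^2)$, where $m$ acts over $v$ by rotation
through the angle $4\pi\det(m,v)$. This cocycle lifts to the
$\mathrm{SU}(2)$-valued cocycle
$$\operatorname{diag}\bigl(e^{2\pi i\det(m,v)},e^{-2\pi i\det(m,v)}\bigr).$$
Since $\mathrm{SU}(2)$ is connected and simply connected, every
principal $\mathrm{SU}(2)$-bundle over a surface is trivial. So $M$ and
$M'$ have smooth trivializations which are isometric on the fibers and
independent of~$r_2$. In these,
$$|(\xi,\zeta)|_g^2=|\xi|^2+r_2^2\,|\zeta+A(\xi)|^2
\qquad(\xi\in TM_0,\ \zeta\in TS^2),$$
where $S^2$ has radius one and $A$ is a one-form on $M_0$ with values
in its Killing fields; likewise for $g'$ with a form~$A'$. Neither form
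depends on~$r_2$. The map $(\xi,\zeta)\mapsto(\xi,\zeta+A(\xi))$ has
determinant one. Its distance from the identity, in the operator norm
of the product metric $|\xi|^2+r_2^2|\zeta|^2$, is $O(r_2)$. The same
holds for~$A'$, and both claims follow.
\end{proof}

\section{Nonintegrability of the second geodesic flow}\label{sec:non}

\begin{notrems}\label{geod}
The following applies to both brackets. For a covector $\lambda$
define $V\in\fv$ and $c\in\fz$ by $\la V,w\ra=\lambda(E_w)$ and
$\la c,Z\ra=\lambda(Z^\#)$. These are smooth functions on $T^*M$. Away
from the poles of the spheres, $(V,c)$ maps each cotangent space
linearly onto $\fv\oplus\fz$; thus null sets of $\fv\oplus\fz$ pull
back to null sets.

On $T^*\fv\times T^*F$ we have $V=p_v+\frac12j(c)v$, where $p_v$ is the
momentum conjugate to~$v$, and $H=\frac12|V|^2+H_F$, where $H_F$ is the
geodesic Hamiltonian of~$F$. The $c_i$ Poisson commute with each other
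and with~$H_F$. Hamilton's equations therefore give
\begin{equation}\label{eqs}
\dot c=0,\qquad \dot v=V,\qquad \dot V=j(c)V,
\end{equation}
just as on a nilmanifold~\cite{E}. Let $V_0$ be the orthogonal
projection of $V$ to $\ker j(c)$. It is constant along orbits, and
$v(s)=sV_0+O(1)$ as $s\to\infty$. We write $u_i:=\la V_0,Y_i\ra$.
\end{notrems}

\begin{proposition}\label{notorus}
Let $\lambda\in T^*M'$ be such that $c_0\ne0$, $u_0\ne0$, and $c_1,c_2$
are linearly independent over~$\Q$. Then the closure $K$ of the orbit
of~$\lambda$ is not homeomorphic to a torus.
\end{proposition}

\begin{proof}
Let $\operatorname{pr}:T^*M'\to\fw/(\cM\cap\fw)$ be the projection, and
let $\Omega:=\la J\,.\,,\,.\,\ra$, a constant two-form on this
four-torus. It is the $Z_0$-component of the bracket.

We claim that $\operatorname{pr}^*\Omega$ is exact on the open set
$U:=\{c_0\ne0\}$, which contains~$K$. At the base points of $U$ the
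field $Z_0^\#$ does not vanish. There $F_0$ has an angular coordinate
$z_0$ with $Z_0^\#=\partial/\partial z_0$. The one-form
$dz_0-\frac12\Omega(v,dv)$ is $\cM$-invariant and has
differential~$-\Omega$, which proves the claim.

Suppose that $\iota:\R^d/\Z^d\to K$ is a homeomorphism. The map
$\operatorname{pr}\circ\iota$ is homotopic to the map induced by an
integral linear map $L:\R^d\to\fw$, and its lift differs from $L$ by a
bounded function. It factors through~$U$, so it pulls the real
cohomology class of $\Omega$ back to zero. The constant form
$L^*\Omega$ is thus exact, hence zero. So $L(\R^d)$ is a rational
subspace of $\fw$ on which $\Omega$ vanishes.

Lift the orbit of $\lambda$ to a curve $\beta(s)$ in~$\R^d$. By
\ref{geod} and~\eqref{ker},
$$L\beta(s)=s\,\frac{u_0}{c_0}(c_2X_1-c_1Y_1)+O(1).$$
Hence $c_2X_1-c_1Y_1\in L(\R^d)$. A rational linear form vanishing on
this vector vanishes on both $X_1$ and~$Y_1$. Therefore $X_1$ and $Y_1$
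lie in $L(\R^d)$, contradicting $\Omega(X_1,Y_1)=1$.
\end{proof}

\begin{corollary}\label{nonint}
For almost every $\lambda\in T^*M'$ the orbit closure is not
homeomorphic to a torus. The geodesic flow of $g'$ is not completely
integrable.
\end{corollary}

\begin{proof}
For almost every $c$ we have $c_0\ne0$, the numbers $c_1,c_2$ are
rationally independent, and $\ker j_\fu(c)$ is not orthogonal to~$Y_0$.
(The last condition always holds for the small pair, and holds for the
large pair if $c_3\ne0$.) For such~$c$, $u_0$ is a nonzero linear
function of $V$ by~\eqref{ker}. So Proposition~\ref{notorus} applies
almost everywhere.

Suppose that $f_1,\dots,f_n$ are commuting first integrals, independent
at some point where $dH\ne0$. Their Hamiltonian vector fields span a
Lagrangian subspace at that point. That of $H$ is skew-orthogonal to
this subspace and thus belongs to it. After reordering,
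$\Phi:=(H,f_2,\dots,f_n)$ is therefore a submersion at this point. Since
$\Phi$ is proper, Sard's theorem provides a nonempty open set of
regular values in its image. By the Liouville--Arnold theorem, the
components of the corresponding levels are tori with linear flow. All
orbit closures in a nonempty open set are then tori, a contradiction.
\end{proof}

\section{Action variables and explicit first integrals}\label{sec:int}

\noindent
We turn to the first bracket, for which $[\fx,\fx]=[\fy,\fy]=0$. Let
$d:=\dim\fx\in\{2,3\}$ and $n:=\dim M$.

\begin{notrems}\label{not:int}
(i) Write $v=x+y\in\fx\oplus\fy$, and use $\frac12[x,y]\cdot q$ as the
new fiber coordinate, again called~$q$. Then $E_X=\partial_X$ for
$X\in\fx$ and $E_Y=\partial_Y+[x,Y]^\#$ for $Y\in\fy$. Moreover, $M$ is
the quotient of
$$\hat M:=\fx\times\bigl(\fy/(\cM\cap\fy)\bigr)\times F$$
by the maps $(x,y,q)\mapsto(x+m,y,[m,y]\cdot q)$, $m\in\cM\cap\fx$.
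Let $p,\eta$ be the momenta conjugate to $x,y$, and let
$B=B(c):=j(c)|_\fx:\fx\to\fy$. Then $V=p+\eta+Bx$. For $i\in S$ let
$l_i$ be the norm of the $T^*F_i$-component of a covector. The deck
transformation $m$ preserves $V$, $c$ and the~$l_i$, and it replaces
$\eta$ by $\eta-Bm$.

(ii) Let $G:={}^tBB$, with eigenvalues $\theta_1^2,\dots,\theta_d^2$,
where $\theta_i\ge0$. The nonzero eigenvalues of $j(c)$ and $j'(c)$ are
the nonzero numbers among the $\pm\sqrt{-1}\,\theta_i$. We have
\begin{gather*}
BX_1=c_0Y_1+c_1Y_0,\qquad BX_2=c_0Y_2+c_2Y_0,\\
BX_3=c_3Y_3+c_4Y_4+c_5Y_0.
\end{gather*}
Put $\rho^2:=c_1^2+c_2^2$ and $\sigma^2:=c_3^2+c_4^2$, and assume
$\rho\ne0$. Then $c_2X_1-c_1X_2$ is an eigenvector of $G$ with
eigenvalue $\theta_1^2=c_0^2$. For the small pair,
$\theta_2^2=c_0^2+\rho^2$. For the large pair, $G$ acts on the
orthogonal complement of that eigenvector by
$$\begin{pmatrix}c_0^2+\rho^2&\rho c_5\\ \rho c_5&\sigma^2+c_5^2
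\end{pmatrix},$$
so that
\begin{equation}\label{freq}
\theta_2^2+\theta_3^2=c_0^2+\rho^2+\sigma^2+c_5^2,\qquad
\theta_2^2\theta_3^2=(c_0^2+\rho^2)\sigma^2+c_0^2c_5^2.
\end{equation}
The characteristic polynomial of this matrix takes the value
$\rho^2(\sigma^2-c_0^2)$ at~$c_0^2$. Hence the $\theta_i$ are positive
and distinct if $c_0\rho\ne0$ for the small pair, and if
$c_0\rho c_5(\sigma^2-c_0^2)\ne0$ for the large pair. We call such $c$
\emph{regular}.

(iii) Where $\det G\ne0$ we have $\ker j(c)=\ker{}^tB\subset\fy$. With
$\xi:=-G^{-1}\,{}^tB\eta\in\fx$ this gives
$$V_0=\eta+B\xi,\qquad V=V_0+p+B(x-\xi).$$
The deck transformation $m$ replaces $\xi$ by $\xi+m$. For regular $c$
let $e_i(c)$ be unit eigenvectors of~$G$, locally smooth in~$c$, and
put
$$\alpha_i:=\la x-\xi,e_i\ra,\qquad \beta_i:=\la p,e_i\ra,\qquad
I_i:=\tfrac12\bigl(\theta_i\alpha_i^2+\beta_i^2/\theta_i\bigr).$$
The component of $V$ in the $(-\theta_i^2)$-eigenspace of $j(c)^2$ is
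$V_i=\beta_ie_i+\alpha_iBe_i$. Thus $I_i=|V_i|^2/(2\theta_i)$, and
\begin{equation}\label{ham}
H=h(c,l,\eta,I):=\tfrac12|V_0|^2+\sum_{i=1}^d\theta_iI_i
+\tfrac12\sum_{i\notin S}c_i^2+\tfrac12\sum_{i\in S}l_i^2.
\end{equation}

(iv) A covector is \emph{regular} if $c$ is regular, all $I_i$ are
positive, and for each $i\in S$ its $T^*F_i$-component is nonzero and
does not correspond to a geodesic along the equator. The regular
covectors form an open set of full measure.
\end{notrems}

\begin{lemma}\label{actions}
On the regular set of $T^*\hat M$, the $n$ components of $(c,l,\eta,I)$
are independent, Poisson commute, and generate periodic flows. Up to an
invertible affine map, they are action variables near each regular
covector of~$M$.
\end{lemma}

\begin{proof}
The functions $c,l,\eta$ commute with each other and with $x,p$. For
fixed $(c,\eta)$, the $\alpha_i,\beta_i$ are canonical coordinates on
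$T^*\fx$. This proves commutativity. It also proves independence, since
$c_i$ and $l_i$ are independent off the equatorial geodesics.

The flows of the components of $c$, $l$ and $\eta$ have constant
periods. The flow of $I_i$ moves $(\alpha_i,\beta_i)$ around an ellipse
in time~$2\pi$, and fixes $c,\eta$ and the other
$\alpha_\nu,\beta_\nu$. It also translates $y$ with velocity
$\partial I_i/\partial\eta$, and moves $T^*F$ by the torus action with
velocity $\partial I_i/\partial c$. If $\partial$ denotes the
derivative by a component of $\eta$ or~$c$, with $x,p$ fixed, then
\begin{align*}
\partial I_i={}&\tfrac12(\partial\theta_i)
\bigl(\alpha_i^2-\beta_i^2/\theta_i^2\bigr)
+\theta_i\alpha_i\bigl(\la x-\xi,\partial e_i\ra
-\la\partial\xi,e_i\ra\bigr)\\
&+\theta_i^{-1}\beta_i\la p,\partial e_i\ra.
\end{align*}
As $\partial e_i\perp e_i$, the three inner products are constant along
the flow. Each summand therefore has mean zero, and the flow of $I_i$
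is $2\pi$-periodic.

The common level sets are compact, so the Liouville--Arnold theorem
provides action-angle charts. In such a chart, a function of the
actions whose flow has a constant period has its gradient in a discrete
set, and so is affine. Since the deck transformations translate~$\xi$,
sufficiently small charts embed in~$T^*M$.
\end{proof}

To obtain integrals on all of $T^*M$, we use polynomial maps $K_a(c)$
which form a basis of $\ker{}^tB$ for almost all~$c$. For the small
pair take $c_0Y_0-c_1Y_1-c_2Y_2$, and for the large pair take
$$c_3(c_0Y_0-c_1Y_1-c_2Y_2)-c_0c_5Y_3\quad\text{and}\quad c_4Y_3-c_3Y_4.$$
In both cases add the $e$ appended basis vectors.

\begin{proposition}\label{int}
The geodesic flow of $g$ is completely integrable, with first integrals
\begin{gather*}
c_i\ \ (0\le i<k),\qquad l_i^2\ \ (i\in S),\qquad
\la V,K_a(c)\ra\ \ (1\le a\le\dim\fy-d),\\
|j(c)^\nu V|^2\quad\text{and}\quad
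f_\nu:=e^{-1/\det G}\sin(2\pi\la\xi,X_\nu\ra)\qquad(1\le\nu\le d),
\end{gather*}
where $f_\nu:=0$ if $\det G=0$.
\end{proposition}

\begin{proof}
These are $n$ functions, all invariant under the deck transformations.
Only the smoothness of $f_\nu$ needs comment. The polynomial $\det G$
is nonnegative, and $(\det G)\xi$ is polynomial in $(c,\eta)$. So every
derivative of $f_\nu$ is locally bounded by a constant times
$e^{-1/\det G}$ times a power of $1/\det G$. Thus the extension by zero
is smooth.

We have $\la V,K_a\ra=\la\eta,K_a\ra$ and, on the regular set,
$|j(c)^\nu V|^2=2\sum_i\theta_i^{2\nu+1}I_i$. Hence all our functions,
like~$H$, are functions of $(c,l,\eta,I)$ there. By Lemma~\ref{actions}
and continuity, they commute with each other and with $H$ everywhere.

Their Jacobian with respect to $(c,l,\eta,I)$ is block triangular. The
$I$-block is a Vandermonde matrix up to nonzero factors. If the
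$K_a(c)$ are independent, then the $\la\eta,K_a\ra$ and
$\la\xi,X_\nu\ra$ are linear coordinates on~$\fy$, so the $\eta$-block
is invertible wherever no $\cos(2\pi\la\xi,X_\nu\ra)$ vanishes. This
gives independence on an open dense set.
\end{proof}

\section{Nondegeneracy and the families of generic closed orbits}
\label{sec:str}

\noindent
For the small pair with $e=0$, equation~\eqref{ker} and
\ref{not:int}(ii) give $\theta_1|V_0|=\theta_2|u_0|$. This is a
relation between frequencies, and it makes the flow in~\cite{Sch}
degenerate. We show that the large pair has no such relation. Except in
the proof of Theorem~\ref{main}, this section concerns the large pair
only.

\begin{notrems}\label{generic}
With $I_i:=|V_i|^2/(2\theta_i)$, regularity of covectors makes sense on
$M'$ as well. We call a covector of $M$ or $M'$ \emph{generic} if it is
regular and
$$u_0\ne0,\qquad c_3u_4-c_4u_3\ne0.$$
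For $\sigma\ne0$, these are two nonzero linear forms on the plane of
possible $(u_0,u_3,u_4)$, which is given by $c_5u_0+c_3u_3+c_4u_4=0$.
So the generic set is open and of full measure. It is invariant under
the flow and under rescaling. For a generic covector put
\begin{gather*}
D_1:=u_0\bigl(Z_1-\tfrac{c_1}{c_0}Z_0\bigr),\qquad
D_2:=u_0\bigl(Z_2-\tfrac{c_2}{c_0}Z_0\bigr),\\
D_3:=u_3Z_3+u_4Z_4+u_0Z_5.
\end{gather*}
By~\eqref{ker}, these are the brackets of $X_1,X_2,X_3$ with $V_0$ in
the case of~$M$, and the brackets of $X_1,Y_1,X_3$ with $V_0$ in the
case of~$M'$.
\end{notrems}

\begin{lemma}\label{basis}
At a generic covector, $D_1,D_2,D_3$ and the gradients
$\nabla\theta_1,\nabla\theta_2,\nabla\theta_3$ with respect to~$c$ form
a basis of~$\fz$.
\end{lemma}

\begin{proof}
Let $\delta c\in\fz$ be orthogonal to all six vectors, and let $\delta$
denote the derivative in this direction. From $\theta_1=|c_0|$ we get
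$\delta c_0=0$. Orthogonality to $D_1,D_2$ then gives
$\delta c_1=\delta c_2=0$. Now \eqref{freq} yields
$$\delta(\sigma^2)+\delta(c_5^2)=0,\qquad
(c_0^2+\rho^2)\,\delta(\sigma^2)+c_0^2\,\delta(c_5^2)=0.$$
Since $\rho c_5\ne0$, it follows that $\delta c_5=0$ and
$c_3\delta c_3+c_4\delta c_4=0$. Orthogonality to $D_3$ adds the
equation $u_3\delta c_3+u_4\delta c_4=0$. As $c_3u_4\ne c_4u_3$, we
conclude that $\delta c=0$.
\end{proof}

\begin{proposition}\label{nondeg}
The Hessian of the function $h$ in~\eqref{ham} is invertible at every
generic covector. In particular, the geodesic flow of $g$ is
nondegenerate.
\end{proposition}

\begin{proof}
Since $V_0=\eta+B(c)\xi$ is orthogonal to the image of~$B(c)$,
$$d\bigl(\tfrac12|V_0|^2\bigr)=\la V_0,d\eta+B(dc)\xi\ra
=\la V_0,d\eta\ra+\la[\xi,V_0],dc\ra.$$
The partial derivatives of $h$ are therefore
\begin{gather*}
h_\eta=V_0,\qquad h_{I_i}=\theta_i,\qquad h_{l_i}=l_i,\\
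h_c=[\xi,V_0]+\sum_iI_i\nabla\theta_i+\sum_{i\notin S}c_iZ_i.
\end{gather*}
Let $(\delta c,\delta l,\delta\eta,\delta I)$ lie in the kernel
of~$h''$. Then $\delta V_0=0$, $\delta\theta_i=0$ and $\delta l=0$.
Differentiating the identities $\la c,[X_i,V_0]\ra=0$ gives
$\delta c\perp D_i$, so $\delta c=0$ by Lemma~\ref{basis}. The equation
$\delta h_c=0$ now reads
$$\sum_i\la\delta\xi,X_i\ra D_i+\sum_i\delta I_i\,\nabla\theta_i=0.$$
By the same lemma, $\delta\xi=0$ and $\delta I=0$. Finally,
$\delta\eta=\delta V_0-B\,\delta\xi=0$. The last assertion follows from
Lemma~\ref{actions}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the large pair with $S=\{2\}$ and $e=n-15$. Isospectrality is
Corollary~\ref{cor:iso}. Proposition~\ref{same} identifies the two
manifolds and gives~(i) for small~$r_2$. Statement~(ii) follows from
Propositions \ref{int} and~\ref{nondeg}, and (iii) is
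Corollary~\ref{nonint}. For $n\ge20$ take instead $S=\{0,\dots,5\}$ and
$e=n-20$, and use Remark~\ref{rem:nil}. Everything but
Proposition~\ref{nondeg} also holds for the small pair, where
$S=\{2\}$ and $S=\{0,1,2\}$ give the dimensions $9+e$ and $11+e$.
\end{proof}

Let $\lambda$ be a unit covector which is fixed by the time-$\tau$ map
of the geodesic flow, where $\tau>0$. By the \emph{family}
of~$\lambda$ we mean its connected component in the fixed point set of
that map on the unit cotangent bundle.

\begin{corollary}\label{tori}
The generic periodic covectors are dense in the unit cotangent bundle
of $(M,g)$. The family of each of them is a Lagrangian torus. It is
clean, that is, its tangent spaces are the eigenspaces for the
eigenvalue~$1$ of the differential of the time-$\tau$ map.
\end{corollary}

\begin{proof}
In action-angle coordinates $(a,\phi)$, with $\phi\in\R^n/\Z^n$, the
time-$\tau$ map is $(a,\phi)\mapsto(a,\phi+\tau h'(a))$. By
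Proposition~\ref{nondeg}, $h'$ is a local diffeomorphism. Hence the
solutions of $\tau h'(a)\in\Z^n$ are isolated, and a tangent vector is
fixed exactly if its $a$-component vanishes. Also, the points $a$ with
$h'(a)\in\Q^n$ are dense. Rescaling the corresponding covectors to unit
length gives the first statement.
\end{proof}

\begin{proposition}\label{families}
Let $S=\emptyset$ and $e=0$, so that $M$ and $M'=\Gamma'\backslash N'$
are isospectral nilmanifolds of dimension~$14$. The generic periodic
covectors are dense in the unit cotangent bundle of~$M'$. The family of
each of them is a $14$-dimensional submanifold diffeomorphic to
$Q\times T^3$, where $Q$ is a compact nilmanifold with nonabelian
fundamental group. It is not Lagrangian.
\end{proposition}

\begin{proof}
We work on $T^*N'$ near a generic covector based at $(v,z)$, and omit
the primes on $j$ and the bracket. Put
$\xi:=v-\sum_{i=1}^3j(c)^{-1}V_i$, the inverse being taken on the image
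of~$j(c)$. By~\eqref{eqs}, $V$ has period $\tau$ exactly if all
$\tau\theta_i$ lie in $2\pi\Z$. In that case, integrating \eqref{eqs}
and $\dot z=c+\frac12[v,V]$ along the geodesic~$\gamma$ gives
$$\gamma(\tau)\gamma(0)^{-1}=\Bigl(\tau V_0,\ \tau c+\tau[\xi,V_0]
+\tfrac\tau2\sum_{i=1}^3[j(c)^{-1}V_i,V_i]\Bigr);$$
compare \cite{E} and the proof of \cite[Lemma~5.4]{Sch}. Terms mixing
different $V_i$ integrate to zero because the $\theta_i$ are distinct.

Let $w,\bar w$ be an orthonormal basis of the $i$-th eigenplane with
$j(c)w=\theta_i\bar w$. Differentiating $\theta_i=\la c,[w,\bar w]\ra$
gives $\nabla\theta_i=[w,\bar w]$. Taking $\bar w=V_i/|V_i|$, we obtain
\begin{equation}\label{transl}
\gamma(\tau)\gamma(0)^{-1}=(\tau V_0,\tau R),\qquad
R:=c+[\xi,V_0]+\sum_iI_i\nabla\theta_i.
\end{equation}
The geodesic is $\tau$-periodic in $M'$ exactly if, in addition, this
element lies in~$\Gamma'$.

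By~\eqref{ker}, $V_0$ belongs to
$\fy':=\spann\{Y_0,X_1,Y_1,Y_3,Y_4\}$. For any $V_0\in\fy'$ with
$u_0\ne0$, the kernel of $[\,.\,,V_0]$ on $\fv$ is
$$\mathfrak c:=\spann\{V_0,X_2,Y_2,Y_3,Y_4\},$$
and $X_1,Y_1,X_3$ span a complement. Thus $j(c)V_0=0$ amounts to three
linear equations for~$c$, whose gradients at our covector are
$D_1,D_2,D_3$. By Lemma~\ref{basis} and the implicit function theorem,
$V_0\in\fy'$ and $(\theta_1,\theta_2,\theta_3)$ can be prescribed
freely near their given values, and they determine $c$ locally. Once
they are fixed, the same lemma shows that $R$ can be varied freely by
means of $\xi$ and~$I$, and that $R$ determines $I$ and the class of
$\xi$ modulo~$\mathfrak c$. In particular, an arbitrarily small change
makes $V_0$, $R$ and the $\theta_i/2\pi$ rational, and then the
geodesic closes. This proves density.

Now let our covector be a $\tau$-periodic unit covector, and let
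$b\in\Gamma'$ be the element~\eqref{transl}. Nearby $\tau$-periodic
covectors have the same $b$ and the same~$\theta_i$, by discreteness.
They therefore lie in the set $\Sigma$ of covectors having the same
$c$, $V_0$, $I$ and $\xi$ modulo~$\mathfrak c$ as the given one.
Conversely, every element of $\Sigma$ is a generic $\tau$-periodic unit
covector with translation~$b$.

The centralizer $C=\mathfrak c\times\fz$ of $b$ acts on $\Sigma$ by
left translations, and $\Sigma\cong C\times T^3$ equivariantly, where
$T^3$ records the directions of $V_1,V_2,V_3$. As $\tau V_0\in\cM$, the
subspace $\mathfrak c$ is rational. So
$Q:=(\Gamma'\cap C)\backslash C$ is compact, of dimension~$11$. An
element of $\Gamma'$ carrying one point of $\Sigma$ to another commutes
with~$b$. Hence the image of $\Sigma$ in $T^*M'$ is an embedded copy of
$Q\times T^3$. It is compact and connected, and by the preceding
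paragraph it is open in the fixed point set. So it is the family in
question.

The elements $(X_2,0)$ and $(Y_2,0)$ of $\Gamma'\cap C$ do not commute.
The vector fields induced by the left translations in these two
directions are tangent to~$\Sigma$, and the symplectic form takes the
value $\pm\la c,[X_2,Y_2]\ra=\pm c_0\ne0$ on them.
\end{proof}

\end{document}
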